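\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newcommand{\T}{\mathscr T}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\V}{\mathscr V}
\newcommand{\Pg}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\xr}{\xrightarrow}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
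\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Determinant functors and Freyd's envelope]{Determinant functors, Freyd's envelope and the $K$-theory of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the universal determinant functors of (strongly) triangulated categories, which Muro, Tonks and Witte had presented by generators and relations. Each target is the cokernel of an Euler characteristic defined on Freyd's abelian envelope. In the virtual case we go beyond the $1$-type and determine the whole of Neeman's spectrum, as the cofiber of a map built from Quillen's $K$-theory of two exact categories. No model is assumed. As applications, we show that the four known notions of determinant functor are all different, and that virtual $K$-theory does not satisfy the theorem of the heart, even in degree $1$.
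\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The determinant of a linear automorphism is multiplicative along invariant subspaces. A determinant functor lifts this rule from numbers to objects. It sends an object $X$ to an object $\det X$ of a Picard groupoid, and a short exact sequence $X\into Y\onto Z$ to an isomorphism
$$\det Z\otimes\det X\cong\det Y.$$
The theory goes back to Knudsen and Mumford \cite{KM}. Deligne \cite{De} showed that an exact category $\mathscr N$ has a universal determinant functor, whose target $V(\mathscr N)$ has homotopy groups $K_0(\mathscr N)$ and $K_1(\mathscr N)$.

In a triangulated category $\T$, triangles replace exact sequences and associativity is imposed along octahedra. One has to decide which triangles and octahedra to allow. Breuning \cite{Br} made one choice. Muro, Tonks and Witte \cite{MTW} added three more, adapted to Neeman's spectra $K({}^d\T)$ and $K({}^v\T)$ \cite{Ne3} and to Maltsiniotis's spectrum $K({}^s\T)$ of a strongly triangulated category \cite{Ma}. Their main theorem presents the four universal targets $V({}^s\T)$, $V({}^d\T)$, $V({}^b\T)$ and $V({}^v\T)$ by generators and relations. They also identify these targets with the $1$-types of the corresponding spectra, when there is one.

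These presentations have a relation for each octahedron, and they stop in degree~$1$. The calculations that we know of concern bounded $t$-structures, some categories of perfect complexes, and the examples without models of \cite{MSS}; see \cite{Br,Br2,MTW}. It was left undecided in \cite[\S1.7]{MTW} whether $K_1({}^d\T)\to K_1({}^b\T)$ can have a kernel. Later work in higher degrees, such as \cite{Ra}, starts from an enhancement of $\T$.

In this paper we compute the four universal determinant functors. The answer involves the underlying additive category $\T^\oplus$ and Freyd's abelian envelope $\A$. For each $\diamond=s,d,b,v$ we obtain an exact sequence
$$K_1(\A)\to G_\diamond\to K_1({}^\diamond\T)\to K_0(\A)\to K_0(\T^\oplus)\to K_0(\T)\to0.$$
For a strongly triangulated category, $G_s$, $G_d$ and $G_b$ are the quotients of $K_1(\T^\oplus)$ by the automorphisms $u$ with $(u-1)^m=0$, for $m=2$, $3$ and $4$, respectively. The description of $G_b$ holds for every triangulated category. So does that of $G_v$, which is made of automorphisms in $\A$ and kills all unipotent ones.

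For virtual $K$-theory we remove the restriction to low degrees. Virtual triangles form an exact category $\V$. We prove that $K({}^v\T)$ is the cofiber of the Euler characteristic from the $K$-theory of $\V$, modulo split triangles, to $K(\T^\oplus)$. The usual presentation of $K_0(\T)$ thus holds at the level of spectra.

As an application, none of the comparison maps $K_1({}^s\T)\to K_1({}^d\T)\to K_1({}^b\T)\to K_1({}^v\T)$ is injective in general. Neeman asked whether $K_1({}^d\T)$ and $K_1({}^v\T)$ agree with $K_1$ of the heart of a bounded $t$-structure \cite[Problem 56]{Ne3}. We show that the answer for $K_1({}^v\T)$ is negative. This corrects the virtual case of \cite[Theorem 2.4.12]{MTW}. We also compute $K_n({}^v\T)$ for all $n$ in the simplest counterexample.

Several ideas are borrowed. Triangles are viewed as periodic resolutions in $\A$ by Heller \cite{He}, and their mapping cones are studied by Neeman \cite{Ne1} and Vaknin \cite{Va}. Relations for Grothendieck groups are read off from functor categories in \cite{Au,XZ}, and there are long exact sequences of this kind for Cohen--Macaulay modules \cite{Ho,Na}. The vanishing of determinants on automorphisms with $(u-1)^2=0$ underlies the example of Deligne, Vaknin, Ferrand and Breuning recalled in \cite[\S2.6]{MTW}. Our additivity argument adapts those of Waldhausen \cite{Wa} and McCarthy \cite{Mc}, and the cube in Section \ref{cube} is in the spirit of \cite{Dy}.

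Two things are not achieved. If $\T$ has no strong triangulation, $G_d$ is the quotient by an explicit subgroup lying between those for $m=3$ and $m=4$, and we do not know whether it always equals the first. Moreover, our theorem in higher degrees covers only the virtual theory, since distinguished triangles are not closed under extensions.

\section{Determinant functors}\label{sec1}

This section fixes the definitions and states the two main results, Theorems \ref{mainA} and \ref{mainB}. Their proofs occupy Sections \ref{sec3}--\ref{sec5}. Throughout, $\T$ is a small triangulated category, and we take its suspension $\Sigma$ to be an automorphism.

\subsection{For (strongly) triangulated categories}

A \emph{triangle} is a diagram
$$\Delta\colon\quad X\xr{f}Y\xr{i}Z\xr{q}\Sigma X$$
with $if=0$, $qi=0$ and $(\Sigma f)q=0$. Its \emph{base} is $f$. The vertices of $\Delta'$ will be called $X',Y',Z'$, and so on. A triangle is \emph{contractible} if it is isomorphic to a direct sum of triangles of the forms
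\begin{gather*}
s_0P=(0\to P\xr1P\to0),\qquad s_1P=(P\xr1P\to0\to\Sigma P),\\
\Gamma_P=(P\to0\to\Sigma P\xr1\Sigma P).
\end{gather*}
It is \emph{virtual} \cite{Va} if, after adding a contractible triangle, any one of its three arrows can be replaced so as to give a distinguished triangle.

A \emph{spectral object} of length $n$ is a functor $(a,b)\mapsto X_{ab}$ on the pairs $0\le a\le b\le n$, with $X_{aa}=0$, together with maps $X_{bc}\to\Sigma X_{ab}$ natural in $a\le b\le c$. We require that all the triangles
$$X_{abc}=(X_{ab}\to X_{ac}\to X_{bc}\to\Sigma X_{ab})$$
be virtual. Its \emph{base} is $X_{01}\to\dots\to X_{0n}$. Spectral objects form a simplicial category $E_\bullet$, with $E_0=0$, $E_1=\T$, and $E_2=\V$ the category of virtual triangles.

An object $\Theta$ of $E_3$ is a \emph{virtual octahedron}. If its base is $X\xr fY\xr gW$, we write its faces as
\begin{align*}
d_3\Theta&=(f,i^f,q^f),&d_2\Theta&=(gf,i^{gf},q^{gf}),\\
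d_1\Theta&=(g,i^g,q^g),&d_0\Theta&=(C^f\xr{\bar g}C^{gf}\xr{\bar f}C^g\to\Sigma C^f).
\end{align*}
It is an \emph{octahedron} if these faces are distinguished. It is \emph{special} if, in addition, so are
\begin{equation}\label{MV}
\begin{gathered}
Y\xr{\binom{g}{-i^f}}W\oplus C^f\xr{(i^{gf},\bar g)}C^{gf}\xr{q^g\bar f}\Sigma Y,\\
C^{gf}\xr{\binom{q^{gf}}{-\bar f}}\Sigma X\oplus C^g\xr{(\Sigma f,q^g)}\Sigma Y\xr{\Sigma(\bar gi^f)}\Sigma C^{gf}.
\end{gathered}
\end{equation}

A \emph{strong triangulation} \cite{Ma} provides a full simplicial subcategory $Q_\bullet\subset E_\bullet$ of \emph{distinguished} spectral objects, closed under isomorphisms and direct sums, where $Q_2$ consists of the distinguished triangles. Every string of $n-1$ composable maps is the base of an object of $Q_n$, and every morphism between bases of objects of $Q_n$ extends to a morphism in $Q_n$. We use only these properties, for $n\le4$.

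\begin{defn}[{\cite[\S1.3]{MTW}}]
Let $\Pg$ be a Picard groupoid. A \emph{$\diamond$-determinant functor} is a functor $\det$ from the isomorphisms of $\T$ to $\Pg$, with natural \emph{additivity data} $\det Z\otimes\det X\to\det Y$ for all $\diamond$-triangles. The two additivity data of a direct sum must correspond under the symmetry. For each $\diamond$-octahedron, the two maps $\det C^g\otimes\det C^f\otimes\det X\to\det W$ formed from its faces must agree. The four types are:
\begin{center}
\begin{tabular}{clll}
$\diamond$&name&$\diamond$-triangles&$\diamond$-octahedra\\\hline
$s$&strong&distinguished&distinguished\\
$d$&special&distinguished&special\\
$b$&Breuning&distinguished&all octahedra\\
$v$&virtual&virtual&virtual
\end{tabular}
\end{center}
\end{defn}

Whenever $\diamond=s$, a strong triangulation is understood. The target of the universal $\diamond$-determinant functor is denoted by $V({}^\diamond\T)$, and its homotopy groups by $K_0(\T)$ and $K_1({}^\diamond\T)$; see \cite[Theorems 1.5.4 and 1.6.3]{MTW}.

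\subsection{Universal determinant functors}

Let $\T^\oplus$ be $\T$ with its split exact structure. Let $\A$ be the category of finitely presented additive functors $\T^{\mathrm{op}}\to\mathbf{Ab}$. By a theorem of Freyd \cite{Fr}, \cite[Chapter 5]{Ne2}, $\A$ is abelian and contains $\T$ as a full subcategory of objects which are both projective and injective. Every object of $\A$ is the kernel of a map in $\T$, and distinguished triangles give long exact sequences in $\A$.

Call an automorphism $u$ \emph{$m$-unipotent} if $(u-1)^m=0$. Let $U_m\subset K_1(\T^\oplus)$ be the subgroup generated by the classes of these automorphisms. In Definition \ref{assoc} we specify a subgroup $U_3'$ with $U_3\subset U_3'\subset U_4$. It equals $U_3$ whenever $\T$ admits a strong triangulation.

\begin{defn}
We put
$$G_s=K_1(\T^\oplus)/U_2,\qquad G_d=K_1(\T^\oplus)/U_3',\qquad G_b=K_1(\T^\oplus)/U_4.$$
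The abelian group $G_v$ has generators $[M,\alpha]$, for $M$ in $\A$ and $\alpha\in\Aut M$, and the following relations:
\begin{enumerate}
\item $[M,\alpha]=[M',\alpha']+[M'',\alpha'']$ for each automorphism $(\alpha',\alpha,\alpha'')$ of a short exact sequence $M'\into M\onto M''$,
\item $[M,1]=0$,
\item $[P,uu']=[P,u]+[P,u']$ for $P$ in $\T$.
\end{enumerate}
\end{defn}

There is a homomorphism $K_1(\T^\oplus)\to G_v$, $[u]\mapsto[P,u]$. It kills every $U_m$, as one sees by filtering $P$ by the kernels of the powers of $u-1$.

Given a homomorphism $K_1(\T^\oplus)\to G$, let $V(\T^\oplus)_G$ be the Picard groupoid obtained from $V(\T^\oplus)$ by pushing out its morphism torsors. A morphism $V(\T^\oplus)_G\to\Pg$ amounts to a determinant functor $\T^\oplus\to\Pg$ and an extension to $G$ of its homomorphism $K_1(\T^\oplus)\to\pi_1\Pg$. The \emph{cokernel} of a morphism $\phi$ of Picard groupoids is universal among morphisms $F$ equipped with a trivialization of $F\phi$. It models the $1$-type of the cofiber of the associated map of spectra \cite{JO}.

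\begin{thm}\label{mainA}
For $\diamond=s,d,b,v$ there is a determinant functor $\bar\chi\colon\A\to V(\T^\oplus)_{G_\diamond}$ with
$$\bar\chi(\Ker f)\cong X\otimes Y^{-1}\otimes Z$$
for each distinguished triangle $X\xr fY\to Z\to\Sigma X$. The universal $\diamond$-determinant functor of $\T$ is the canonical functor to
$$V({}^\diamond\T)\simeq\Coker\big(\bar\chi\colon V(\A)\to V(\T^\oplus)_{G_\diamond}\big).$$
In particular, there is an exact sequence
$$K_1(\A)\to G_\diamond\to K_1({}^\diamond\T)\to K_0(\A)\to K_0(\T^\oplus)\to K_0(\T)\to0.$$
\end{thm}

This is proved in Section \ref{sec5}. The functors $\bar\chi$ constructed there are compatible with the maps $G_s\to G_d\to G_b\to G_v$.

\subsection{The virtual $K$-theory spectrum}

Neeman's space $K({}^v\T)$ is $\Omega|iE_\bullet|$, where $i$ denotes the subcategory of isomorphisms. Direct sums make it into a connective spectrum \cite[\S4.5]{MTW}. Neeman also asks that the triangles \eqref{MV} be virtual, but this is automatic \cite[\S1.3]{MTW}.

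We call a sequence of triangles, or of spectral objects, a \emph{conflation} if it is split short exact at each vertex. By Lemma \ref{virt} below, this makes $\V$ and all the $E_n$ into exact categories. The map $(s_0,s_1)\colon K(\T^\oplus)\vee K(\T^\oplus)\to K(\V)$ is split by $(d_0,d_2)$. We write $\bar K(\V)$ for its cofiber.

\begin{thm}\label{mainB}
For every triangulated category $\T$ there is a natural cofiber sequence of spectra
$$\bar K(\V)\longrightarrow K(\T^\oplus)\longrightarrow K({}^v\T),$$
whose first map induces $d_0-d_1+d_2$ on homotopy groups. Hence, for all $n\ge1$, we have an exact sequence
$$\bar K_n(\V)\to K_n(\T^\oplus)\to K_n({}^v\T)\to\bar K_{n-1}(\V)\to K_{n-1}(\T^\oplus).$$
\end{thm}

This is proved in Section \ref{sec4}.

\section{Applications}

\subsection{Comparison morphisms}

\begin{cor}\label{compare}
A strong determinant functor is special if and only if it is trivial on $3$-unipotent automorphisms. A special one is Breuning if and only if it is trivial on $4$-unipotent automorphisms. The maps
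$$K_1({}^s\T)\to K_1({}^d\T)\to K_1({}^b\T)$$
are onto, with kernels the images of $U_3$ and $U_4$, respectively. The group $K_1({}^v\T)$ is the pushout of $K_1({}^b\T)\leftarrow K_1(\T^\oplus)\to G_v$.
\end{cor}

This follows by comparing the cokernels and exact sequences in Theorem \ref{mainA}.

\begin{exm}
None of the three comparison maps is injective in general. Let $(p,m)$ be $(2,2)$, $(3,3)$ or $(2,4)$, and let $R=\mathbb F_p[x]/(x^{m+1})$. Let $\T$ be the homotopy category of bounded complexes of finitely generated projective $R$-modules. In its standard strong triangulation, distinguished triangles and octahedra come, up to isomorphism, from filtered complexes.

Let $\det$ be the Knudsen--Mumford determinant followed by base change along $r\mapsto r^m$. An $m$-unipotent automorphism $u$ in $\T$ has $u^m=1$, so $\det(u)=1$. Let $(a,b,c)$ be an isomorphism between the triangles of two short exact sequences of complexes. Up to homotopy, $(a,b)$ extends to a map $(a,b,c')$ of short exact sequences. Then $(1,1,c^{-1}c')$ is an automorphism of a distinguished triangle, so $c^{-1}c'$ is $2$-unipotent. The additivity data of $\det$ therefore descend to $\T$, and give a strong determinant functor.

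By Corollary \ref{compare}, this functor is special for $m=3$ and Breuning for $m=4$. It takes the automorphism $1+x$ of $R$ to $1+x^m\ne1$. But $1+x$ is $(m+1)$-unipotent. So its class is a non-zero element in the kernel of $K_1({}^s\T)\to K_1({}^d\T)$, of $K_1({}^d\T)\to K_1({}^b\T)$, and of $K_1({}^b\T)\to K_1({}^v\T)$, for $m=2$, $3$ and $4$, respectively.
\end{exm}

\subsection{Triangulated categories with a $t$-structure}

For a field $k$, let $\Aut(k)$ be the abelian category of finite-dimensional $k[t^{\pm1}]$-modules. Let $\Div(k)=K_0(\Aut(k))/\langle[k,1]\rangle$. This is the free abelian group on the closed points $x\ne1$ of $\operatorname{Spec}k[t^{\pm1}]$.

\begin{cor}\label{heart}
Let $\T$ be $k$-linear, with a bounded $t$-structure whose heart $\mathscr H$ has finite-dimensional morphism spaces. Suppose that some short exact sequence in $\mathscr H$ does not split. Then the cokernel of $K_1(\mathscr H)\to K_1({}^v\T)$ has infinite rank.
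\end{cor}

\begin{proof}
The map factors through $K_1({}^b\T)$. By Corollary \ref{compare}, it is enough to show that the cokernel of $K_1(\T^\oplus)\to G_v$ has infinite rank. Let $X_0\into Y_0\onto Z_0$ be a non-split sequence in $\mathscr H$, and put $F=\Hom_{\mathscr H}(Z_0,H^0(-))$.

An object $M$ of $\A$ has a complete resolution, namely the long exact sequence of a distinguished triangle whose base has kernel $M$. Let $\hat F^j(M)$ be the cohomology of $F$ applied to it. These Tate derived functors have long exact sequences and vanish on $\T$. For each $M$ almost all of them vanish, as the $t$-structure is bounded. Hence
$$[M,\alpha]\longmapsto\sum_j(-1)^j[\hat F^j(M),\hat F^j(\alpha)]$$
is a homomorphism $G_v\to\Div(k)$ which kills $K_1(\T^\oplus)$.

Let $M$ be the kernel in $\A$ of $X_0\to Y_0$. The only non-zero $\hat F^j(M)$ is the cokernel of $\Hom(Z_0,Y_0)\to\Hom(Z_0,Z_0)$, in degree $2$. If $\delta>0$ is its dimension, then $[M\otimes V,1\otimes\beta]$ maps to $\delta[V,\beta]$ for each $(V,\beta)$ in $\Aut(k)$.
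\end{proof}

\begin{rem}
This contradicts the case $v$ of \cite[Theorem 2.4.12]{MTW}. The proof of \cite[Lemma 2.4.6]{MTW} treats a virtual triangle with vertices in $\mathscr H$ as the distinguished triangle of its short exact sequence. However, multiplying the third arrow of a non-split such triangle by a scalar $\ne0,1$ gives a virtual triangle which is not distinguished. This objection does not concern the cases $b$ and $d$.
\end{rem}

\subsection{Some categories without models}

Let $R$ be a commutative local ring with maximal ideal $(\varepsilon)\neq0$, $\varepsilon^2=0$, and residue field $k$ of characteristic $2$. Let $\T$ be the triangulated category of finitely generated free $R$-modules from \cite{MSS}. It is shown in \cite[Theorem 2.5.1]{MTW} that $K_1({}^b\T)=0$ and that $K_1({}^v\T)$ maps onto $k^\times/(k^\times)^2$.

\begin{cor}
We have $K_1({}^v\T)\cong\Div(k)\otimes\mathbb Z/2$. In particular, this group is infinite for $R=\mathbb Z/4$.
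\end{cor}

\begin{proof}
By Corollary \ref{compare}, $K_1({}^v\T)$ is the cokernel of $K_1(\T^\oplus)\to G_v$. Here $\A$ consists of the finitely generated $R$-modules. By d\'evissage, relations (1) and (2) define $\Div(k)$. The class of $(R^n,u)$ is twice that of its reduction, and every matrix in $GL_n(k)$ lifts.
\end{proof}

\subsection{A computation in all degrees}

\begin{prop}
Let $\T=D^b(kA_2)$ be the bounded derived category of representations of the quiver $\bullet\to\bullet$. For every $n\ge1$ there is an exact sequence
$$0\to K_n(k)^2\to K_n({}^v\T)\to\bigoplus_{x\ne1}K_{n-1}(k(x))\to0,$$
where $x$ runs over the closed points of $\operatorname{Spec}k[t^{\pm1}]$ other than $1$.
\end{prop}

\begin{proof}
The indecomposables of $\T$ are objects $P_j$, $j\in\mathbb Z$, with $\Sigma P_j=P_{j+3}$. The space $\T(P_j,P_l)$ is $k$ for $l=j,j+1$, and zero otherwise. Tensoring the distinguished triangle $P_0\to P_1\to P_2\to P_3$ with $V$, and composing its last arrow with $\beta$, defines an exact and fully faithful functor $B\colon\Aut(k)\to\V$.

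The category $\V$ is Frobenius, and its projectives form the category $\mathscr C$ of contractible triangles. Its stable category is $D^b(\V)/D^b(\mathscr C)$ \cite{Ri}, and it is also the homotopy category of virtual triangles regarded as periodic complexes.

Up to a contractible summand, the arrows of a triangle have only components $P_j\to P_{j+1}$. Such a triangle is a sum of translates of triangles
$$V_0\otimes P_0\to V_1\otimes P_1\to V_2\otimes P_2\to V_0\otimes P_3,$$
which are virtual only if the three linear maps are invertible. So the image of $B$ generates the stable category. The complex of periodic maps from $B(V,\beta)$ to $B(V',\beta')$ is $\Hom_k(V,V')^3$ in degrees $0$ and $1$, and zero elsewhere. Its $H^0$ is the space of maps in $\Aut(k)$, so its $H^1$ has the dimension of $\Ext^1$ in $\Aut(k)$. The map $\Ext^1\to H^1$ is injective because $B$ is fully faithful, hence it is bijective. Thus $D^b(\Aut(k))\simeq D^b(\V)/D^b(\mathscr C)$. The localization and approximation theorems \cite[\S3.2]{Sc} give $K(\V)\simeq K(\mathscr C)\vee K(\Aut(k))$.

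The categories $\T^\oplus$ and $\mathscr C$ are directed: their indecomposables have endomorphism ring $k$, and there are no cycles of non-zero maps between distinct ones. For $\mathscr C$, note that if $P_j$ sits in degrees $l$ and $l+1$, then such maps decrease $l-j$. So each indecomposable contributes one copy of $K(k)$. Identify $K_n(\T^\oplus)$ with $K_n(k)[y^{\pm1}]$. The first map in Theorem \ref{mainB} becomes
\begin{align*}
K_n(k)[y^{\pm1}]\oplus K_n(\Aut(k))&\longrightarrow K_n(k)[y^{\pm1}],\\
(a,b)&\longmapsto(1+y^3)a+(1-y+y^2)\tau(b),
\end{align*}
where $\tau$ forgets the automorphism. Its cokernel is $K_n(k)^2$. Its kernel is $\Ker\tau$, which is isomorphic to $\bigoplus_{x\ne1}K_n(k(x))$ by d\'evissage.
\end{proof}

\section{Triangles as periodic complexes}\label{sec3}

In this section we collect the homological algebra used in both proofs. Recall that monomorphisms and epimorphisms of $\A$ between objects of $\T$ split, with complements in $\T$.

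\subsection{Acyclic triangles}

A triangle unrolls to a complex in $\A$, with $X$ in degree $0$. We call it \emph{acyclic} if this complex is exact. Virtual triangles are acyclic. If two terms of a conflation are acyclic then so is the third, so acyclic triangles form an exact category $\E$. We have an exact functor
$$M\colon\E\to\A,\qquad M(\Delta)=\Ker f,$$
and $q$ induces an isomorphism $\Coker i\cong\Sigma M(\Delta)$. The acyclic triangles with the same $f$ and $i$ as $\Delta$ are therefore its \emph{twists}
$$\Delta^\alpha=(f,i,\Sigma\alpha\circ q),\qquad\alpha\in\Aut M(\Delta).$$

Contractible triangles are projective and injective in $\E$, since maps to or from $s_0P$, $s_1P$ and $\Gamma_P$ are determined freely at one vertex. The cone of the identity gives a conflation $\Delta\into\Lambda\onto\Delta[1]$, where $\Lambda$ is contractible and $\Delta[1]=(-i,-q,-\Sigma f)$.

We say that $\Delta$ is \emph{split} if $M(\Delta)=0$, that is, $\Delta\cong s_1X\oplus s_0Z$. An \emph{equivalence} is a morphism in $\E$ which $M$ takes to an isomorphism.

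\begin{lem}\label{basic}\
\begin{enumerate}
\item The restriction of $M$ to distinguished triangles is full and essentially surjective.
\item Let $\varphi\colon\Delta\to\Delta'$ be a morphism in $\E$ with $M(\varphi)$ monic. Together with the canonical map to $S=s_1Y\oplus s_0Z$, it forms an inflation $\Delta\into\Delta'\oplus S$.
\item An equivalence $\Delta\to\Delta'$ is a component of an isomorphism $\Delta\oplus S'\cong\Delta'\oplus S$ with $S$ and $S'$ split. In particular, $\Delta$ is distinguished if and only if $\Delta'$ is.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), extend a map of kernels to a map of bases, by injectivity, and complete it to a map of triangles. The map in (2) is monic at each vertex. For an equivalence its cokernel $S'$ is split, hence projective, which gives (3).
\end{proof}

The next lemma is a form of the existence of good morphisms of triangles \cite{Ne1}.

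\begin{lem}\label{horse}
Let $\Delta'$ and $\Delta''$ be distinguished. Let $f=\mat{f'&h\\0&f''}$ be a map $X'\oplus X''\to Y'\oplus Y''$ such that $\Ker f\to\Ker f''$ is onto. Then there is a conflation $\Delta'\into\Delta\onto\Delta''$ with $\Delta$ distinguished and with base $f$. Every extension of $M(\Delta'')$ by $M(\Delta')$ is induced by such a conflation.
\end{lem}

\begin{proof}
Factor $f$ as $f'\oplus1$ followed by $\mat{1&h\\0&f''}$. The first map is the base of $\Delta'\oplus s_1X''$. The second is the base of a triangle isomorphic to $s_1Y'\oplus\Delta''$, with remaining arrows $(0,i'')$ and $\binom{-(\Sigma h)q''}{q''}$. Complete these two triangles and a distinguished $\Delta$ with base $f$ to an octahedron. Let $Z'\to Z\to Z''\to\Sigma Z'$ be its fourth face.

The commutativities of the octahedron say that the first two arrows of this face, with the evident inclusions and projections, give morphisms $\Delta'\to\Delta\to\Delta''$. The last arrow is $-\Sigma(i'h)q''$. It vanishes because $h(\Ker f'')\subset\im f'$. The final assertion follows from the classical horseshoe lemma, which supplies $h$.
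\end{proof}

\subsection{Virtual triangles}

For $\Delta$ acyclic, put $e(\Delta)=[Z]-[Z_0]\in K_0(\T^\oplus)$, where $Z_0$ is a cone of $f$. By Lemma \ref{horse}, $e$ is additive on conflations. In particular $e(\Delta[1])=-e(\Delta)$. We call a twist of a distinguished triangle \emph{twisted}. The last assertion below is Vaknin's two-out-of-three property \cite{Va}.

\begin{lem}\label{virt}
The following are equivalent for an acyclic triangle $\Delta$:
\begin{enumerate}
\item $\Delta$ is virtual,
\item $\Delta\oplus\Lambda$ is twisted for some contractible $\Lambda$,
\item $e(\Delta)=0$.
\end{enumerate}
Hence, if two terms of a conflation are virtual then so is the third.
\end{lem}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and let $\Delta_0=(f,i_0,q_0)$ be distinguished. After adding some $\Gamma_P$, we may suppose that $Z\cong Z_0$. The maps $i$ and $i_0$ have the same kernel, so each factors through the other. Elementary automorphisms of $Z\oplus Z_0$ therefore carry $(i,0)$ to $(i,i_0)$, and then to $(0,i_0)$. It follows that, for $\Lambda=\Gamma_{\Sigma^{-1}Z_0}$, the first two arrows of $\Delta\oplus\Lambda$ and of $\Delta_0\oplus\Lambda$ form isomorphic diagrams. This is (2).

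Now (3) also holds for $\Delta[1]$ and $\Delta[2]$, and adding a contractible triangle preserves being twisted. So a single $\Lambda$ serves for all three translates, which is (1).
\end{proof}

\subsection{A resolution by degenerate objects}\label{cube}

Monotone maps $u\le v\colon[m]\to[n]$ give a natural map $u^*X\to v^*X$ for $X$ in $E_n$. Let $n\geq3$. For $\epsilon\subset\{1,2,3\}$, define $u_\epsilon\colon[n]\to[n]$ by $u_\epsilon(a)=a-1$ if $a\in\epsilon$, and $u_\epsilon(a)=a$ otherwise. These maps are monotone. If $\epsilon\ne\emptyset$ then $u_\epsilon$ misses $\max\epsilon$, so it is not injective and $u_\epsilon^*X$ is degenerate. The objects $u_\epsilon^*X$ form a commutative cube.

\begin{lem}\label{resol}
The total complex of this cube is a natural exact sequence in $E_n$,
$$0\to R_3X\to R_2X\to R_1X\to X\to0,\qquad R_jX=\bigoplus_{|\epsilon|=j}u_\epsilon^*X.$$
\end{lem}

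\begin{proof}
At the vertex $(a,b)$, the cube is constant in any direction outside $\{a,b\}$. So the total complex is split exact at each vertex. Its middle image lies in $E_n$ by Lemma \ref{virt}.
\end{proof}

Let now $n=3$ and $X=\Theta$. For $k=1,2,3$, the cube $d_ku_\epsilon^*\Theta$ is constant in the direction $k$. So $d_kR_\bullet\Theta$ is a contractible complex of triangles. The complex $d_0R_\bullet\Theta$ is
$$\Theta_{012}\into\Theta_{013}\oplus\Theta_{022}\oplus\Theta_{112}\to\Theta_{023}\oplus\Theta_{113}\oplus\Theta_{122}\onto\Theta_{123}.$$
It consists of two natural conflations
\begin{equation}\label{sigmas}
\begin{aligned}
\sigma_1(\Theta)&\colon\quad d_3\Theta\into d_2\Theta\oplus S\onto N(\Theta),\\
\sigma_2(\Theta)&\colon\quad N(\Theta)\into d_1\Theta\oplus S'\onto d_0\Theta,
\end{aligned}
\end{equation}
where $S=s_1Y\oplus s_0C^f$ and $S'$ are split. Computing the cokernel of the first map, we find that $N(\Theta)$ has arrows $-\binom g{i^f}$, $(i^{gf},-\bar g)$ and $-q^g\bar f$. It is thus isomorphic to the first triangle in \eqref{MV}.

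We call $\Theta$ \emph{elementary} if $d_0\Theta$ is split, that is, if $\Ker g\subset\im f$. \emph{Every elementary octahedron is special.} Indeed, $N(\Theta)\to d_1\Theta$ is then an equivalence. Moreover, writing $C^{gf}=C^f\oplus C^g$, the second triangle in \eqref{MV} is an extension of the contractible triangle $s_1C^g$ by $(d_3\Theta)[2]$.

\section{Virtual $K$-theory in all degrees}\label{sec4}

We first replace each groupoid $iE_n$ by the $K$-theory of the exact category $E_n$. We then show that the resulting simplicial spectrum is $2$-skeletal.

\subsection{Additivity}

\begin{prop}\label{additivity}
There is a natural equivalence $\Sigma K({}^v\T)\simeq|K(E_\bullet)|$.
\end{prop}

\begin{proof}
Let $S_r$ denote Waldhausen's category of flags $A_1\into\dots\into A_r$. We claim that forgetting $A_r$ and taking $A_r/A_{r-1}$ gives a homotopy equivalence
$$|iS_rE_\bullet|\longrightarrow|iS_{r-1}E_\bullet|\times|iE_\bullet|.$$
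For a simplicial groupoid $F$, let $\int F$ be its Grothendieck construction over the simplex category. It has the homotopy type of $|F|$ \cite{Th}. We apply Quillen's Theorem A \cite{Qu} to $\int iS_rE\to\int iS_{r-1}E\times\int iE$.

Fix a flag in $S_{r-1}E_n$, with last term $A$, and an object $C$ of $E_k$. The comma category over this pair is equivalent to $\int F$, where $F_m$ is the disjoint union, over $u\colon[m]\to[n]$ and $v\colon[m]\to[k]$, of the groupoids of extensions
$$u^*A\into B\onto v^*C.$$
Given $\tau\colon[m]\to[1]$, put $u_\tau(j)=u(j)$ if $\tau(j)=0$, and $u_\tau(j)=n$ otherwise. Then $u_\tau$ is monotone and $u\le u_\tau$. Choose a pushout $B_\tau$ of $B$ along $u^*A\to u_\tau^*A$. Simplicial operators are exact, so they preserve these pushouts up to canonical isomorphism. Hence $(u,v,B,\tau)\mapsto(u_\tau,v,B_\tau)$ defines a functor $\int(F\times\Delta^1)\to\int F$.

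At $\tau=0$, this functor is isomorphic to the identity. At $\tau=1$, it lands in the full subcategory where $u$ is constant with value $n$. There $u^*A=0$, so this subcategory is equivalent to $\int\Delta^k$, which has a terminal object. Thus $\int F$ is contractible, and the claim follows.

By induction, $r\mapsto|iS_rE_\bullet|$ satisfies the Segal condition. As $|iE_\bullet|$ is connected, the map $|iE_\bullet|\to\Omega|iS_\bullet E_\bullet|$ is a homotopy equivalence \cite[Proposition 1.5]{Se}. It is compatible with direct sums. Segal's machine takes $|iE_\bullet|$ to $\Sigma K({}^v\T)$, and $|iS_\bullet E_n|$ to $\Sigma K(E_n)$. Since it commutes with geometric realization, we are done.
\end{proof}

\subsection{The skeleton filtration}

\begin{proof}[Proof of Theorem \ref{mainB}]
The $n$th layer of the skeleton filtration of $|K(E_\bullet)|$ is $\Sigma^nN_n$. Here $\pi_qN_n$ is the quotient of $K_q(E_n)$ by the images of the degeneracies. The attaching maps induce the alternating sums of the faces.

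Let $n\ge3$. Quillen's additivity theorem \cite[\S3]{Qu}, applied to Lemma \ref{resol}, gives
$$\sum_{\epsilon\subset\{1,2,3\}}(-1)^{|\epsilon|}u_\epsilon^*=0\quad\text{on }K_q(E_n).$$
The term for $\epsilon=\emptyset$ is the identity, and all the others factor through degeneracies. Hence $N_n\simeq0$. We also have $N_0=0$, $N_1=K(\T^\oplus)$ and $N_2=\bar K(\V)$. So $\Sigma^{-1}|K(E_\bullet)|$ is the cofiber of $N_2\to N_1$. Now use Proposition \ref{additivity}.
\end{proof}

\section{A unified computation of determinant functors}\label{sec5}

In this section we prove Theorem \ref{mainA}. A $\diamond$-determinant functor restricts, on split triangles, to a determinant functor $D\colon\T^\oplus\to\Pg$. We fix such a $D$ and classify its extensions to $\T$. We identify the automorphism group of each object of $\Pg$ with $\pi=\pi_1\Pg$, written additively. The tensor unit is denoted by $\one$.

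\subsection{Additivity data as trivializations}

We use two standard facts. First, $D$ extends essentially uniquely to bounded complexes in $\T^\oplus$, with homotopy equivalences as weak equivalences. The extension takes the same value on homotopic ones; see \cite{Kn} and \cite[Corollaries 2.1.1 and 2.1.2]{MTW}. Second, determinant functors on exact categories have the \emph{$3\times3$ property}: in a $3\times3$ diagram of conflations, decomposing the central term by rows or by columns gives the same isomorphism, up to the symmetry; see \cite[\S4]{De} and \cite[\S4.6]{MTW}.

Let $c\Delta$ be the complex $X\to Y\to Z$ in degrees $0,1,2$. Then $\chi(\Delta)=D(c\Delta)$ is a determinant functor on $\E$. An equivalence $\varphi$ gives a homotopy equivalence $c\varphi$, hence an isomorphism $\chi(\varphi)$. In particular, $\chi$ has a canonical trivialization on split triangles.

\begin{lem}\label{rho}
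There is an isomorphism $\chi(\Delta)\otimes D(Y)\cong D(Z)\otimes D(X)$ of determinant functors on $\E$. On split triangles, it matches the canonical trivialization of $\chi$ with the additivity datum of $D$.
\end{lem}

\begin{proof}
By the $3\times3$ property, a conflation of exact functors gives an isomorphism of determinant functors. The stupid filtration of $c\Delta$ and the cones of identity maps thus provide an isomorphism of the required form. On split triangles, the two trivializations to be compared are morphisms of determinant functors. They differ by an additive function with values in $\pi$, which must have the form $\phi(X)+\psi(Z)$. This formula defines an additive function on all of $\E$, and we correct the isomorphism by it.
\end{proof}

We make this choice once, for the universal $D$, so that it is natural in $D$. Additivity data on $\diamond$-triangles which extend those of $D$ now amount to a \emph{section}. By this we mean a family of isomorphisms $t_\Delta\colon\chi(\Delta)\to\one$, for all $\diamond$-triangles $\Delta$, which is the canonical one on split triangles.

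\subsection{Octahedra and conflations}

Let $t$ be a section. If $\diamond\ne v$, extend it arbitrarily to all virtual triangles. This is possible by Lemma \ref{virt} (2), since $c(\Delta^\alpha)=c\Delta$. For a conflation $\sigma\colon\Delta'\into\Delta\onto\Delta''$ in $\V$, define $a(\sigma)\in\pi$ by
$$t_\Delta\circ\chi(\sigma)=t_{\Delta''}\otimes t_{\Delta'}+a(\sigma).$$
We say that $t$ is \emph{additive} on $\sigma$ if $a(\sigma)=0$. This holds if all three terms are split. For a virtual octahedron, let $o(\Theta)\in\pi$ be the failure of the associativity axiom. With a suitable choice of its sign, we have:
\begin{enumerate}
\item[(A)] In a $3\times3$ diagram, the sum of $a$ over the middle row and the two outer columns equals its sum over the middle column and the two outer rows.
\item[(B)] For a conflation $\xi\colon\Theta'\into\Theta\onto\Theta''$ in $E_3$,
$$o(\Theta)-o(\Theta')-o(\Theta'')=\sum_{k=0}^3(-1)^ka(d_k\xi).$$
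\item[(C)] $o$ vanishes on degenerate octahedra.
\end{enumerate}
Here (A) is the $3\times3$ property of $\chi$. For (B), the additivity data of $D$ at the six vertices of $\xi$ map the tensor product of the associativity diagrams of $\Theta''$ and $\Theta'$ to that of $\Theta$. By Lemma \ref{rho}, the four sides of this prism commute up to the elements $a(d_k\xi)$. Finally, (C) holds because the additivity data of $s_0P$ and $s_1P$ are unit constraints.

Call $t$ \emph{stable} if it is natural for isomorphisms of $\diamond$-triangles and additive on their direct sums. By Lemma \ref{basic} (3), it is then natural for all equivalences of $\diamond$-triangles.

\begin{lem}\label{formula}
The section of a $\diamond$-determinant functor is stable. For any stable section and any $\diamond$-octahedron $\Theta$,
$$o(\Theta)=a(\sigma_1(\Theta))-a(\sigma_2(\Theta)).$$
\end{lem}

\begin{proof}
Direct sums of degenerate $\diamond$-octahedra are $\diamond$-octahedra. For $s_0\Delta\oplus s_1s_1P$, formulas (B) and (C) give additivity on $\Delta\oplus s_1P$, as the other three faces contribute nothing. For $s_2\Delta'\oplus s_1\Delta''$, they then give additivity on $\Delta'\oplus\Delta''$.

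Now let $t$ be stable. By (B) and (C), $o(R_j\Theta)=0$ for $j=1,2,3$. Let $\xi_1$ and $\xi_2$ be the two conflations which make up the sequence of Lemma \ref{resol}. Subtracting their formulas (B), we get
$$o(\Theta)=\sum_k(-1)^k\big(a(d_k\xi_1)-a(d_k\xi_2)\big).$$
For $k\ne0$ the conflations $d_k\xi_j$ are direct sums of $\diamond$-triangles, since $d_kR_\bullet\Theta$ is contractible. For $k=0$ they are \eqref{sigmas}.
\end{proof}

\begin{prop}\label{conf}
Let $\diamond=d$ or $v$. A section defines a $\diamond$-determinant functor if and only if it is additive on all conflations of $\diamond$-triangles.
\end{prop}

\begin{proof}
An additive section is stable, since isomorphisms are conflations with zero cokernel. For a $\diamond$-octahedron, $N(\Theta)$ is a $\diamond$-triangle. So $o(\Theta)=0$ by Lemma \ref{formula}.

Conversely, let $\sigma\colon\Delta'\into\Delta\onto\Delta''$ be a conflation of $\diamond$-triangles. Pull back $s_2\sigma$ along the natural map $s_1\Delta''\to s_2\Delta''$. We obtain $\xi\colon s_2\Delta'\into\Theta\onto s_1\Delta''$ with $d_2\xi=\sigma$. The conflation $d_0\xi$ consists of split triangles. The conflations $d_1\xi$ and $d_3\xi$ have a contractible end, so they are the direct sums $s_1Y'\oplus\Delta''$ and $\Delta'\oplus s_1X''$. Thus $\Theta$ is elementary, and it is a $\diamond$-octahedron. By (B), $a(\sigma)=o(\Theta)=0$.
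\end{proof}

\subsection{Unipotent automorphisms}

\begin{lem}\label{kill}
Strong, special and Breuning determinant functors are trivial on $U_2$, $U_3$ and $U_4$, respectively.
\end{lem}

\begin{proof}
If $n^2=0$, then $(1,1+n,1)$ is an automorphism of a distinguished triangle with base $n$. So $D(1+n)=0$ in all cases.

Let $I,J\subset Y$ be subobjects in $\A$ of an object of $\T$. Suppose that $v\in\Aut Y$ satisfies
\begin{equation}\label{IJ}
\begin{aligned}
(v^{-1}-1)I&\subset J,&(v^{-1}-1)Y&\subset I+J,\\
(v-1)J&\subset I,&(v-1)(I\cap J)&=0.
\end{aligned}
\end{equation}
Choose an octahedron with $\im f=I$ and $\Ker g=J$. Replace $g$ by $gv^{-1}$ and $q^g$ by $(\Sigma v)q^g$. We have
$$\Ker(i^{gf}g)=I+J,\qquad\im q^g=\Sigma J,\qquad\im(q^g\bar f)=\Sigma(I\cap J).$$
So \eqref{IJ} says that the composites $gf$, $i^{gf}g$, $(\Sigma i^f)q^g$ and $q^g\bar f$ are unchanged. The result is again an octahedron. Only its face $d_1$ has changed, by the isomorphism $(v,1,1)$. If both octahedra satisfy associativity, the two faces $d_1$ have the same additivity datum, and naturality gives $D(v)=0$.

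If $n^3=0$, take $v=1+n$, $I=\Ker n^2$ and $J=\Ker n$. Both octahedra are elementary, hence special.

Let $n$ be an endomorphism of $P$ with $n^4=0$. Take $Y=P\oplus P$, $\delta=1+n+n^2$, and
$$v^{-1}=\begin{pmatrix}1+n&-1\\n^2&1\end{pmatrix},\qquad v=\delta^{-1}\begin{pmatrix}1&1\\-n^2&1+n\end{pmatrix}.$$
Using elements, put $I=P\oplus\Ker n$ and $J=\{(x,nx):n^3x=0\}$. The map $v^{-1}-1$ sends $(x,y)$ to $(nx,n^2x)-(y,0)$. This lies in $I+J$, and it lies in $J$ if $ny=0$. It vanishes on $I\cap J=\{(x,nx):n^2x=0\}$. The second coordinate of $(v-1)(x,nx)$ is $(\delta^{-1}-1)nx$, which is killed by $n$ if $n^3x=0$. So \eqref{IJ} holds, and a Breuning determinant functor has $D(v)=0$. Elementary operations give $D(v^{-1})=D(\delta)$. Finally, $\delta$ is the product of $1+n$ and a $2$-unipotent automorphism.
\end{proof}

The next lemma shows that these exponents are also sufficient.

\begin{lem}\label{rigid}
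Let $\Delta$ and $\Delta'$ be distinguished triangles with $r$-step filtrations by inflations in $\E$, whose graded pieces $\Delta_k$ and $\Delta_k'$ are distinguished. Let $\mu\colon M(\Delta)\to M(\Delta')$ be an isomorphism of filtered objects. Let $\psi\colon\Delta\to\Delta'$ and $\psi_k\colon\Delta_k\to\Delta_k'$ induce $\mu$ and its graded pieces. Then the additivity data of $\chi$ identify $\bigotimes_k\chi(\psi_k)$ with $\chi(\psi)$, up to an element of $D(U_{r+1})$.
\end{lem}

\begin{proof}
The non-negative part of an unrolled acyclic triangle is an injective resolution of its $M$. For horseshoe sequences of resolutions, chain maps on the ends which lift a given map of short exact sequences extend to the middle terms; see the dual of \cite[Proposition V.2.3]{CE}. By induction on $r$, there is a filtered chain map $\varphi\colon c\Delta\to c\Delta'$ with $H^0\varphi=\mu$ and graded pieces $c\psi_k$. By naturality, $\bigotimes_k\chi(\psi_k)$ corresponds to $D(\varphi)$.

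On $H^2\cong\Sigma M$, the maps $\varphi$ and $c\psi$ are filtered and agree on graded pieces. So $(c\psi)^{-1}\varphi$ is represented by a chain map $(x,y,z)$ of $c\Delta$ which is the identity on $H^0$ and $r$-unipotent on $H^2$.

As $x-1$ vanishes on $\Ker f$, it factors through $f$, and a homotopy makes $x=1$. Then $y-1$ factors through $i$, and a further homotopy makes $y=1$. Now $z-1$ vanishes on $\im i$, and $(z-1)^r$ takes values in $\im i$. Hence $z$ is $(r+1)$-unipotent, and $D(1,1,z)=D(z)$.
\end{proof}

\subsection{Special and Breuning determinant functors}\label{db}

Suppose that $D(U_2)=0$. By Lemma \ref{rigid} with $r=1$, for an equivalence $\psi$ of distinguished triangles, $\chi(\psi)$ depends only on $M(\psi)$. By Lemma \ref{basic} (1), we obtain a functor $\bar\chi$ on the isomorphisms of $\A$, with canonical identifications $\bar\chi(M(\Delta))\cong\chi(\Delta)$ for $\Delta$ distinguished.

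Suppose now that $D(U_3)=0$. By Lemma \ref{horse}, each short exact sequence in $\A$ comes from a conflation of distinguished triangles, which provides an additivity datum for $\bar\chi$. By Lemma \ref{rigid} with $r=2$, this datum is natural and independent of the conflation. The commutativity axiom holds, as one sees using direct sums.

Consider a flag $M_1\subset M_2\subset M_3$ in $\A$. Each side of its associativity diagram is computed by a $3$-step filtered triangle, obtained by applying Lemma \ref{horse} twice. By Lemma \ref{rigid} with $r=3$, the two sides differ by an element of $D(U_4)$, the \emph{associator} of the flag.

\begin{defn}\label{assoc}
Take for $D$ the canonical functor to $V(\T^\oplus)_G$, where $G=K_1(\T^\oplus)/U_3$. We define $U_3'\subset U_4$ as the preimage of the subgroup of $G$ generated by all associators.
\end{defn}

Thus $\bar\chi$ is a determinant functor on $\A$ whenever $D(U_3')=0$. A \emph{trivialization} of $\bar\chi$ is a natural isomorphism to the constant functor $\one$ which respects additivity data.

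\begin{prop}\label{dbthm}
Special determinant functors extending $D$ exist only if $D(U_3')=0$. In that case they correspond bijectively to trivializations of $\bar\chi$. Such a functor is Breuning if and only if $D(U_4)=0$.
\end{prop}

\begin{proof}
A special determinant functor has $D(U_3)=0$, by Lemma \ref{kill}. Its section is natural for equivalences and additive on conflations, by Proposition \ref{conf}. So it descends to a trivialization of $\bar\chi$, whose existence forces all associators to vanish. Conversely, a trivialization pulls back to an additive section, and Proposition \ref{conf} applies.

In view of Lemma \ref{kill}, it remains to show that $o(\Theta)=0$ for every octahedron $\Theta$ if $D(U_4)=0$. Write \eqref{sigmas} as
$$\sigma_1\colon\Delta_3\into\Delta_2\onto N,\qquad\sigma_2\colon N\into\Delta_1\onto\Delta_0,$$
with all $\Delta_k$ distinguished. Push out $\sigma_1$ along the first map of $\Delta_3\into\Lambda\onto\Delta_3[1]$. We obtain conflations
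$$\gamma\colon\Lambda\into N'\onto N,\qquad\tau_1\colon\Delta_2\into N'\onto\Delta_3[1].$$
The first one splits, so adding $\Lambda$ to $\sigma_2$ gives $\tau_2\colon N'\into\Lambda\oplus\Delta_1\onto\Delta_0$. Apply (A) to the $3\times3$ diagrams with centers $N'$ and $\Lambda\oplus\Delta_1$. Since $t$ is additive on conflations of distinguished triangles, we get
$$a(\gamma)=a(\tau_1)+a(\sigma_1),\qquad a(\tau_2)+a(\gamma)=a(\sigma_2).$$
By Lemma \ref{formula}, $-o(\Theta)=a(\tau_1)+a(\tau_2)$.

The last sum is the failure of additivity of $t$ on the filtration $\Delta_2\subset N'\subset\Lambda\oplus\Delta_1$, whose total object and graded pieces are distinguished. Two applications of Lemma \ref{horse} give another filtered triangle with the same filtered object $M$, on which $t$ is additive. By Lemma \ref{rigid} with $r=3$, the sum lies in $D(U_4)=0$.
\end{proof}

\subsection{Strong determinant functors}

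Let $\T$ be strongly triangulated. Let $\bar\E$ be the quotient of $\E$ by the maps which factor through split triangles. Equivalences become invertible in $\bar\E$, by Lemma \ref{basic} (3). Call an arrow \emph{standard} if it is isomorphic, as an arrow of $\bar\E$, to $d_3\Theta\to d_2\Theta$ for some $\Theta$ in $Q_3$. Call a conflation standard if its first arrow is. Direct sums of distinguished triangles are standard, as $s_2\Delta'\oplus s_1\Delta''$ shows.

\begin{lem}\label{standard}\
\begin{enumerate}
\item Each short exact sequence in $\A$ is induced by $\sigma_1(\Theta_0)$ for an elementary $\Theta_0$ in $Q_3$. Any isomorphism between the sequences induced by two standard conflations lifts to a morphism of conflations. The terms of a standard conflation are distinguished.
\item For $\Theta$ in $Q_3$, both $\sigma_1(\Theta)$ and $\sigma_2(\Theta)$ are standard.
\item Each flag $M_1\subset M_2\subset M_3$ is induced by a filtered triangle whose four conflations are standard.
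\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $M'\subset M$, choose embeddings $M\subset X_0$, $X_0/M'\subset Y_0$ and $Y_0/(M/M')\subset W_0$ in objects of $\T$. Let $\Theta_0$ in $Q_3$ have base $X_0\to Y_0\to W_0$. It is elementary, so $N(\Theta_0)$ is distinguished, and $\sigma_1(\Theta_0)$ induces the given sequence.

Let $\Theta$ be in $Q_3$. By injectivity, an isomorphism of $M'\subset M$ with $\Ker f\subset\Ker gf$ extends successively to $X_0\to X$, $Y_0\to Y$ and $W_0\to W$. It then extends to a morphism $\Theta_0\to\Theta$. So the isomorphism in the statement lifts to a square between the two inflations which commutes in $\bar\E$. Since split triangles are injective, we can alter the map of middle terms to make it commute in $\E$. This gives a morphism of conflations, made of equivalences. The last assertion follows by comparison with $\sigma_1(\Theta_0)$.

(2) The case of $\sigma_1$ is clear. For any $\Xi$ in $Q_4$, the natural map $d_4\Xi\to d_3\Xi$ and \eqref{sigmas} give a commutative square in $\bar\E$,
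\begin{equation}\label{square}
\begin{array}{ccc}
N(d_4\Xi)&\longrightarrow&\Xi_{023}\\
\downarrow&&\downarrow\\
N(d_3\Xi)&\longrightarrow&\Xi_{024}.
\end{array}
\end{equation}
Its right arrow is standard, as $d_1\Xi$ shows. Given $\Theta$, embed $Y/(\Ker g\cap\im f)$ in an object $Y_1$ of $\T$, and factor $g$ as $Y\to Y_1\to W$. Let $\Xi$ have base $X\to Y\to Y_1\to W$. Then $d_3\Xi\cong\Theta$, since they have the same base. The top arrow of \eqref{square} is an equivalence because $d_4\Xi$ is elementary. So is the left one, because $X\to Y_1$ and $gf$ have the same kernel. Hence the bottom arrow is standard.

(3) Embed $M_3$ in an object $X_1$ of $\T$. For $k=1,2,3$, embed the quotient of $X_k$ by the image of $M_k$ in an object $X_{k+1}$ of $\T$. Let $\Xi$ in $Q_4$ have base $X_1\to X_2\to X_3\to X_4$. With $S$ as in \eqref{sigmas}, consider
$$\Xi_{012}\into\Xi_{013}\oplus S\to\Xi_{014}\oplus S.$$
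By Lemma \ref{basic} (2), adding a split triangle to the last term makes the second arrow an inflation. This filtered triangle induces the flag. Three of its inflations are standard, as $d_4\Xi$, $d_3\Xi$ and $d_2\Xi$ show. The fourth, between the quotients by $\Xi_{012}$, is isomorphic in $\bar\E$ to the left arrow of \eqref{square}. Here $d_4\Xi$ and $d_3\Xi$ are elementary, so both horizontal arrows are equivalences, and the left arrow is standard.
\end{proof}

By (3), a single filtered triangle computes both sides of each associativity diagram in Section \ref{db}. Hence $U_3'=U_3$.

If we only assume $D(U_2)=0$, we define the additivity data of $\bar\chi$ using standard conflations alone. They are well defined and natural by (1), and associative by (3). So $\bar\chi$ is again a determinant functor on $\A$.

\begin{prop}\label{sthm}
Strong determinant functors extending $D$ exist only if $D(U_2)=0$. In that case they correspond bijectively to trivializations of $\bar\chi$.
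\end{prop}

\begin{proof}
Let $t$ be the section of a strong determinant functor. It is stable, and $D(U_2)=0$ by Lemma \ref{kill}. For $\Theta_0$ elementary, $\sigma_2(\Theta_0)$ is a direct sum of distinguished triangles. So Lemma \ref{formula} gives $a(\sigma_1(\Theta_0))=o(\Theta_0)=0$. By Lemma \ref{standard} (1), $t$ descends to a trivialization of $\bar\chi$.

Conversely, a trivialization pulls back to a natural section which is additive on standard conflations, hence stable. It is associative on $Q_3$, by Lemmas \ref{formula} and \ref{standard} (2).
\end{proof}

\subsection{Virtual determinant functors}

\begin{prop}\label{vthm}
Virtual determinant functors extending $D$ correspond bijectively to pairs consisting of a Breuning determinant functor extending $D$ and a homomorphism $\lambda\colon G_v\to\pi$ with $\lambda[P,u]=D(u)$ for all $P$ in $\T$. The correspondence is given by
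\begin{equation}\label{lambda}
t_{\Delta^\alpha}=t_\Delta-\lambda[M(\Delta),\alpha],\qquad\Delta\text{ distinguished}.
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{lambda} makes sense because $c(\Delta^\alpha)=c\Delta$. Given a virtual determinant functor, use it to define $\lambda$. An equivalence $\Delta\to\Delta'$ which intertwines $\alpha$ and $\alpha'$ is also an equivalence $\Delta^\alpha\to(\Delta')^{\alpha'}$. So $\lambda$ depends only on the pair $(M(\Delta),\alpha)$. Twisting a conflation of Lemma \ref{horse} by an automorphism of its short exact sequence gives a conflation with the same image under $c$. So $\lambda$ is additive, by Proposition \ref{conf}. Clearly $\lambda[M,1]=0$. The isomorphism $(u,0,1)\colon\Gamma_P\to\Gamma_P^u$ shows that $\lambda[P,u]=D(u)$.

Conversely, start from a pair, and define $t$ on twisted triangles by \eqref{lambda}. We check that this is well defined. Suppose that $\Delta$ and $\Delta^\beta$ are both distinguished. They share the arrow $i$, so there is an isomorphism $(x,1,1)\colon\Delta\to\Delta^\beta$. Here $x$ restricts to $\beta$ on $M=M(\Delta)$ and induces the identity on $X/M$. Naturality gives $t_{\Delta^\beta}=t_\Delta-D(x)$. As $(\Delta^\beta)^\alpha=\Delta^{\alpha\beta}$, we must prove that
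$$\lambda[M,\alpha\beta]=\lambda[M,\alpha]+D(x).$$
Extend $\alpha$ and $\alpha^{-1}$ to endomorphisms $b$ and $b'$ of $X$. The automorphism
$$u=\begin{pmatrix}b&-1\\1-b'b&b'\end{pmatrix}=\begin{pmatrix}0&-1\\1&b'\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}$$
of $X\oplus X$ restricts to $\alpha$ on $M\oplus0$. Then $u(x\oplus1)$ restricts to $\alpha\beta$, and it agrees with $u$ on the quotient. By additivity of $\lambda$,
$$\lambda[M,\alpha\beta]-\lambda[M,\alpha]=D(u(x\oplus1))-D(u)=D(x).$$

Next, let $\sigma\colon\Delta'\into\Delta\onto\Delta''$ be a conflation whose ends are twists of distinguished triangles $\Delta_0'$ and $\Delta_0''$. Lemma \ref{horse} gives a conflation $\sigma_0\colon\Delta_0'\into\Delta_0\onto\Delta_0''$, where $\Delta_0=(f,i_0,q_0)$ is distinguished and has the same base as $\Delta$. Identify both third vertices with $Z'\oplus Z''$. Then $i-i_0$ comes from a map $Y''\to Z'$ which vanishes on $\im f''$, and which therefore factors through $i''$. After changing the splitting, we may assume that $i=i_0$.

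Now $\Delta=\Delta_0^\alpha$, where $\alpha$ is an automorphism of the short exact sequence $M(\sigma_0)$ inducing the given twists on its ends. So $\Delta$ is twisted. Moreover $a(\sigma)=0$, because $a(\sigma_0)=0$ and $\lambda$ is additive.

Finally, for $\Delta$ virtual, choose a contractible $\Lambda$ with $\Delta\oplus\Lambda$ twisted. Define $t_\Delta$ by requiring additivity on this direct sum. By (A) and the previous paragraph, $t_\Delta$ does not depend on $\Lambda$. Any conflation in $\V$ acquires twisted ends after adding a conflation of contractible triangles, so (A) also shows that $t$ is additive on it. By Proposition \ref{conf}, $t$ is a virtual determinant functor. Since the definition of $t$ was forced at each step, the two constructions are mutually inverse.
\end{proof}

\subsection{The universal property}

\begin{proof}[Proof of Theorem \ref{mainA}]
Apply the construction of $\bar\chi$ to the canonical functor $\T^\oplus\to V(\T^\oplus)_{G_\diamond}$. This gives a determinant functor on $\A$, hence a morphism $\bar\chi\colon V(\A)\to V(\T^\oplus)_{G_\diamond}$. For $\diamond=v$, we use that $U_4$ dies in $G_v$.

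By Propositions \ref{dbthm}, \ref{sthm} and \ref{vthm}, a $\diamond$-determinant functor with values in $\Pg$ amounts to a morphism $F\colon V(\T^\oplus)_{G_\diamond}\to\Pg$ and a trivialization of $F\bar\chi$. A morphism of $\diamond$-determinant functors is a morphism of their restrictions to $\T^\oplus$ which respects the sections. Equivalently, it respects the trivializations and, for $\diamond=v$, the two homomorphisms $\lambda$ agree. We thus have an equivalence of groupoids, natural in $\Pg$. This is the universal property of the cokernel. The exact sequence is the homotopy sequence of the cofiber.
\end{proof}

\end{document}
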